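\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\bff}{\mathbf f}
\newcommand{\M}{\mathcal M}
\newcommand{\Od}{\mathcal O(\delta)}

\title{A short proof of Christ's three term sublevel set inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Christ's sublevel set inequality for sums $\sum_{j=1}^3a_j\,(f_j\circ\varphi_j)$ with real analytic $a_j,\varphi_j$ and measurable $f_j$. The main tool is an elementary lemma about the four corners of a rectangle. The proof covers flat and curved webs, allows vanishing coefficients and tangencies, and uses only one of the three conditions in Christ's auxiliary hypothesis.
\end{abstract}

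\maketitle

\section{Introduction}

Let $B\subset\R^2$ be a closed disc and $\tilde B$ a connected open neighbourhood of $B$. Let $a_j,\varphi_j:\tilde B\to\R$, $j=1,2,3$, be real analytic. Assume that for $i\ne j$ the gradients $\nabla\varphi_i,\nabla\varphi_j$ are not everywhere linearly dependent. For a triple $\bff=(f_1,f_2,f_3)$ of real functions of one variable, write
\[
L\bff=\sum_{j=1}^3a_j\,(f_j\circ\varphi_j),\qquad \bff\circ\Phi=(f_j\circ\varphi_j)_{j=1}^3 .
\]
Let $W_k=(\partial_2\varphi_k)\partial_1-(\partial_1\varphi_k)\partial_2$. Then $W_k\varphi_k\equiv0$, and $W_k\varphi_i\not\equiv0$ for $i\neq k$. Consider the following conditions.

\begin{itemize}
\item[(M)] On every nonempty open subset of $\tilde B$, the only analytic solution of $L\bff=0$ is $\bff=0$.
\item[(A$_k$)] For every $\sigma\in\R$, on every nonempty open subset of $B$ where $W_k\varphi_i\ne0$ for $i\ne k$, the only analytic solution of
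$\sum_{i\ne k}a_i|W_k\varphi_i|^\sigma(g_i\circ\varphi_i)=0$ is the zero solution.
\end{itemize}

\begin{theorem}\label{main}
Assume \textup{(M)}, and assume \textup{(A$_k$)} for at least one $k$. Then there are $C<\infty$ and $\tau>0$, depending only on $B$, $(a_j)$ and $(\varphi_j)$, such that for all Lebesgue measurable $\bff$ and all $\eps>0$,
\[
\big|\{P\in B:\ |L\bff(P)|<\eps,\ |\bff\circ\Phi(P)|\ge1\}\big|\le C\eps^\tau .
\]
\end{theorem}

\subsection*{Previous results}
Christ \cite[Theorem 1.1]{C1} proved this under (M), his main hypothesis, together with all three conditions (A$_k$), his auxiliary hypothesis. It is a principal ingredient of his quadrilinear smoothing inequality \cite{C3}. He had earlier treated constant coefficients, and flat (that is, linearizable) webs, in \cite{C2}.

The proof in \cite[\S\S3--12]{C1} is the only one I know of. It works at three scales and builds first piecewise constant, then piecewise affine, then meromorphic approximations to the $f_j$. It uses a bracket condition in $\R^3$, a classification of the solutions of an auxiliary equation, a theorem of Stein and Street, and \L ojasiewicz's inequality in a parameter space. It refers to \cite{C2} for flat webs, and it revisits the argument to allow zeros of the coefficients and tangencies.

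\subsection*{What is new}
The proof below needs none of these ingredients, and it assumes (A$_k$) for only one $k$. It rests on Lemma~\ref{rect}: if $\mu(X,Y)$ is far from being a product, then $F$ and $G$ can be recovered from the values of $F(X)+\mu G(Y)$ at the corners of a rectangle. For a flat web, sliding the rectangle along the diagonal shows that the $f_j$ are close to smooth functions. For a curved web, we take difference quotients at the single scale $\sqrt\eps$ and restrict them to two level curves of $\varphi_1$. The key observation is that in logarithmic coordinates this gives a three term relation on an almost flat web, so the same lemma applies. Once the $f_j$ are smooth, a differential identity finishes the proof. I do not compute $\tau$, and I do not settle whether the auxiliary hypothesis can be dropped entirely, as Christ expects.

Several ideas are borrowed. Differencing along level curves to cancel one function, and proving continuity before smoothness, come from \cite{C1}. Freezing variables and solving a linear system is used in \cite{C1,C2}, and rectangles in sublevel sets in \cite{CCW}. Lemma~\ref{identity} is a variant of \cite[Proposition 13.1]{C1}, proved here by the standard argument with integrable connections. The words ``moderate'' and ``negligible'' follow Colombeau \cite{Co}. No result of these works is assumed.

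\subsection*{Two classical facts}
Beyond calculus and measure theory, we use only the following.

First, if $u\not\equiv0$ is analytic on $\tilde B$, then there are $C,c>0$ such that
\begin{equation}\label{analytic}
|\{P\in B:|u(P)|<r\}|\le Cr^c\qquad(r>0).
\end{equation}
Indeed, locally and after a rotation, Weierstrass preparation writes $u$ as a nonvanishing function times a monic polynomial in the first variable. A monic polynomial of degree $d\ge1$ has modulus less than $r$ on a set of length at most $2dr^{1/d}$.

Second, we use the Frobenius theorem: if $A_1,A_2$ are analytic square matrices with $\partial_1A_2+A_2A_1=\partial_2A_1+A_1A_2$, then the system $\partial_iw=A_iw$, $i=1,2$, has a local analytic solution with any prescribed value at a point.

\section{Consequences of the hypotheses}

Relabel so that (A$_3$) holds. By (M), no $a_j$ vanishes identically. Let $\M$ be the field of quotients of analytic functions on $\tilde B$. Write $x=\varphi_1$, $y=\varphi_2$, $z=\varphi_3$, and
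\[
\partial_x=\frac{W_2}{W_2\varphi_1},\qquad \partial_y=\frac{W_1}{W_1\varphi_2},\qquad D=\frac{W_3}{W_3\varphi_2}.
\]
Thus $\partial_x,\partial_y$ are the partial derivatives in the local coordinates $(x,y)$, while $Dz=0$ and $Dy=1$. Define the following elements of $\M$:
\[
a=-\frac{a_1}{a_3},\quad b=-\frac{a_2}{a_3},\quad \lambda=Dx,\quad \kappa=\frac{\lambda a}{b},\quad
\alpha=\frac{Da}{b},\quad \beta=\frac{Db}{b}.
\]
Put $\Theta=\partial_x\partial_y\log|\lambda|\in\M$. The web is \emph{flat} if $\Theta\equiv0$ and \emph{curved} otherwise. In the curved case put $\rho=\Theta^{-1}\partial_x\partial_y\log|\kappa|\in\M$.

\begin{lemma}\label{hyp}
We have $\partial_x\partial_y\log|b/a|\not\equiv0$ and $\partial_x\beta\not\equiv0$. In the curved case, after interchanging the indices $1$ and $2$ if necessary, $\partial_y\rho\not\equiv0$.
\end{lemma}

\begin{proof}
Work near a generic point of $B$. If $\partial_x\partial_y\log|b/a|\equiv0$, then $a_2/a_1=-f_1(x)/f_2(y)$ with nonvanishing analytic $f_1,f_2$, contrary to (M). If $\partial_x\beta\equiv0$, write $\beta=\psi'(y)$. Then $D(be^{-\psi(y)})=0$, so $be^{-\psi(y)}$ is an analytic function of $z$, again contrary to (M).

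If $\rho$ were constant, then $\partial_x\partial_y\log\big(|a_1/a_2|\,|\lambda|^{1-\rho}\big)\equiv0$. Since $\lambda=W_3\varphi_1/W_3\varphi_2$, this would contradict (A$_3$) with $\sigma=1-\rho$. So $\partial_x\rho\not\equiv0$ or $\partial_y\rho\not\equiv0$. Interchanging the indices $1$ and $2$ swaps $x$ with $y$, inverts $\lambda$ and $\kappa$, and preserves $\rho$.
\end{proof}

\begin{lemma}\label{identity}
There are an integer $N$ and analytic functions $\Delta\not\equiv0$ and $c_{j\nu}$ on $\tilde B$ such that, for all locally defined smooth $\bff$,
\[
\Delta\cdot(f_j\circ\varphi_j)=\sum_{|\nu|\le N}c_{j\nu}\,\partial^\nu(L\bff),\qquad j=1,2,3.
\]
\end{lemma}

\begin{proof}
Let $V$ be the $\M$-vector space with basis $e_{jk}$, where $1\le j\le3$ and $k\ge0$. The symbol $e_{jk}$ stands for $f_j^{(k)}\circ\varphi_j$. Define commuting additive operators $\partial_1,\partial_2$ on $V$ by
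\[
\partial_i(c\,e_{jk})=(\partial_ic)\,e_{jk}+c\,(\partial_i\varphi_j)\,e_{j,k+1}.
\]
Let $\omega=\sum_ja_je_{j0}$, and let $R$ be the span of all the $\partial^\nu\omega$. It is stable under $\partial_1,\partial_2$. It suffices to show that $R=V$. For then each $e_{j0}$ is a combination of the $\partial^\nu\omega$, and we clear denominators and substitute.

Let $V_1$ be the span of the six $e_{jk}$ with $k\le1$. Modulo $V_1$, the element $W_2W_3\omega$ of $R$ equals $a_1(W_2\varphi_1)(W_3\varphi_1)e_{12}$. Hence $e_{12}\in V_1+R$, and likewise $e_{22},e_{32}\in V_1+R$. So $V_1+R$ is stable under $\partial_1,\partial_2$ and therefore contains every $e_{jk}$. Thus $V/R$ is finite dimensional.

Suppose $V/R\ne0$. Write a basis as a column $v$. Then $\partial_iv=A_iv$ for matrices $A_i$ over $\M$, and $\partial_1\partial_2v=\partial_2\partial_1v$ is the Frobenius condition. Take a small disc $U$ on which the $\nabla\varphi_j$ do not vanish, and on which the entries of the $A_i$ and the coordinates of the $e_{j0}$ in the basis $v$ are analytic. Let $w\ne0$ solve $\partial_iw=A_iw$ on $U$.

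The $\M$-linear map $\pi$ from $V/R$ to meromorphic functions on $U$ defined by $\pi v=w$ commutes with $\partial_1,\partial_2$. So the analytic functions $F_j=\pi e_{j0}$ satisfy $W_jF_j=0$ and $\sum_ja_jF_j=0$. Locally $F_j$ is an analytic function of $\varphi_j$, so (M) gives $F_j=0$. Differentiating gives $\pi e_{jk}=0$ for all $j,k$. Hence $w=0$, a contradiction.
\end{proof}

\section{Large sets and tame functions}

Let
\[
S(\bff,\eps)=\{P\in B:\ |L\bff(P)|<\eps,\ 1\le|\bff\circ\Phi(P)|\le2\}.
\]
The set in Theorem~\ref{main} is $\bigcup_{i\ge0}S(2^{-i}\bff,2^{-i}\eps)$, so it suffices to prove $|S(\bff,\eps)|\le C\eps^\tau$ for all $\bff$ and $\eps$. We may take the $f_j$ to be Borel, because preimages of null sets under the $\varphi_j$ are null.

Suppose that no such bound holds. Then for every $n\ge1$ there are $\bff_n,\eps_n$ with $|S(\bff_n,\eps_n)|>n\eps_n^{1/n}$. Put $K_n=\eps_n^{-1/n}$, so that $K_n>n/|B|$. Dropping the index $n$, we have
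\begin{equation}\label{contra}
K\to\infty,\qquad \eps=K^{-n},\qquad |S(\bff,\eps)|\ge K^{-1}.
\end{equation}
We will derive a contradiction. From now on sets, functions and chosen points may depend on $n$, while $B,a_j,\varphi_j$ are fixed. All assertions are for sufficiently large $n$. The letter $C$ denotes constants independent of $n$, which may change from line to line.

\begin{itemize}
\item A Borel set $E\subset\R^d$ is \emph{large} if $E\subset[-K^C,K^C]^d$ and $|E|\ge K^{-C}$ for some $C$. To \emph{shrink} $E$ is to replace it by a large subset.
\item A function $u$ on $E$ is \emph{moderate} if $\sup_E|u|\le K^C$ for some $C$. It is \emph{negligible} if $\sup_E|u|=O(K^{-C})$ for every $C$. We write $u\approx v$ if $u-v$ is negligible. Every fixed positive power of $\eps$ is negligible.
\item A function is \emph{tame} on $E$ if, for some $C$, it is smooth on the $K^{-C}$-neighbourhood of $E$, and it and each of its derivatives are moderate there. The exponent may depend on the derivative. A \emph{unit} is a tame $u$ with $1/u$ moderate on $E$. A function $u$ is \emph{nearly tame} if $u\approx v$ for some tame $v$.
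\end{itemize}

Sums, products, derivatives and compositions of tame functions are tame. If $u$ is a unit, then $1/u$ and $\log|u|$ are tame, and adding a negligible tame function to $u$ gives a unit. We use four routine operations, each a bounded number of times.

\medskip\noindent(R1) \emph{Localization.}
By the pigeonhole principle, we can shrink $E$ to have diameter at most $K^{-C}$, for any prescribed $C$. So finitely many given tame functions and units can be assumed to be tame, respectively units, on a cube containing $E$. The units then have constant sign.

\smallskip\noindent(R2) \emph{Change of coordinates.}
If $\Psi:E\to\R^d$ is tame and its Jacobian determinant is a unit, then after localization $\Psi$ has a tame inverse. Indeed, $\|d\Psi(P)^{-1}d\Psi-I\|\le1/2$ on a ball of radius $K^{-C}$ about any $P\in E$. So $\Psi$ maps this ball diffeomorphically onto a set containing a ball of radius $K^{-C'}$ about $\Psi(P)$, and the chain rule bounds the derivatives of the inverse. Such changes of coordinates preserve all the notions above.

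\smallskip\noindent(R3) \emph{Cauchy--Schwarz and Fubini.}
If $E\subset\R\times\R^d$ is large, then so is
\[
\{(X,X',Y):\ (X,Y)\in E,\ (X',Y)\in E\}.
\]
It stays large if we also require $|X-X'|\ge K^{-C}$ with $C$ big enough. In any large set, we can fix chosen variables at values for which the remaining slice is large.

\smallskip\noindent(R4) \emph{Avoiding zeros and poles.}
If $E\subset B$ is large, then any fixed nonzero element of $\M$ is a unit after shrinking $E$. To see this, apply \eqref{analytic} to its numerator and denominator, with $r=K^{-C}$ and $C$ big enough.

\begin{lemma}[Differentiation]\label{diff}
If $u$ is tame and $u\approx0$ on a large set $E\subset\R^2$, then $\partial_iu\approx0$ on $E$ after shrinking $E$.
\end{lemma}

\begin{proof}
Take $i=1$ and localize to a square of side at most $1$. Choose a negligible $\eta>0$ with $|u|\le\eta^4$ on $E$. Cut each horizontal segment of the square into at most $2\eta^{-2}$ intervals of length at most $\eta^2$. If $|\partial_1u|>\eta$ somewhere on such an interval, then $|\partial_1u|\ge\eta/2$ throughout it, because $\partial_1^2u$ is moderate. That interval then meets $E$ in length at most $4\eta^3$. So $E\cap\{|\partial_1u|>\eta\}$ has area at most $8\eta$, and we discard it.
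\end{proof}

\begin{lemma}[Freezing]\label{freeze}
Suppose that $G(Y)\approx\sum_{i=1}^kc_i(X,Y)H_i(X)$ on a large set $E\subset\R^2$, where $k$ is fixed, the $c_i$ are tame, and the $H_i(X)$ are moderate on $E$. Then, after shrinking $E$, we have $G(Y)\approx\tilde G(Y)$ for a tame function $\tilde G$ of one variable.
\end{lemma}

\begin{proof}
By (R3) there is $X_0$ such that $\{(X,Y)\in E:(X_0,Y)\in E\}$ is large. Take $\tilde G(Y)=\sum_ic_i(X_0,Y)H_i(X_0)$.
\end{proof}

\section{The rectangle lemma}

\begin{lemma}\label{rect}
Let $\mu$ and $\partial_X\partial_Y\log|\mu|$ be units on a large set $E$ in the $(X,Y)$-plane. Let $F,G$ be arbitrary real functions such that
\[
e(X,Y)=F(X)+\mu(X,Y)\,G(Y)
\]
is moderate on $E$. Then, after shrinking $E$, the following hold.
\begin{enumerate}
\item[(a)] $F(X)$ and $G(Y)$ are moderate on $E$.
\item[(b)] If $e\approx c(X,Y)H(X-Y)$ for some unit $c$ and some function $H$, then $F(X)$ and $G(Y)$ are nearly tame on $E$.
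\end{enumerate}
\end{lemma}

\begin{proof}
Localize to a square, and apply (R3) in $X$ and then in $Y$. This gives numbers $p,q$ with $|p|,|q|\ge K^{-C}$ such that
\[
E'=\{(X,Y):\ (X+ip,\,Y+jq)\in E\text{ for all }i,j\in\{0,1\}\}
\]
is large. Let the subscript $ij$ denote evaluation at $(X+ip,Y+jq)$. On $E'$ we have $e_{i0}-e_{i1}=\mu_{i0}G(Y)-\mu_{i1}G(Y+q)$ for $i=0,1$. Eliminating $G(Y+q)$ gives
\begin{equation}\label{cramer}
(\mu_{00}\mu_{11}-\mu_{01}\mu_{10})\,G(Y)=\mu_{11}(e_{00}-e_{01})-\mu_{01}(e_{10}-e_{11}).
\end{equation}
The coefficient of $G(Y)$ is a unit on $E'$, because
\[
\Big|\log\frac{\mu_{00}\mu_{11}}{\mu_{01}\mu_{10}}\Big|
=\Big|\int_X^{X+p}\!\!\int_Y^{Y+q}\partial_X\partial_Y\log|\mu|\Big|\ge K^{-C}|pq|.
\]
So $G(Y)$ and $F(X)=e-\mu G(Y)$ are moderate on $E'$. This proves (a).

In case (b), $e_{ij}\approx c_{ij}H(X-Y+ip-jq)$, and these four values of $H$ are moderate on $E'$. By \eqref{cramer}, up to a negligible error, $G(Y)$ is a combination of moderate functions of $X-Y$ with tame coefficients. Lemma~\ref{freeze} in the coordinates $(X-Y,Y)$ gives $G(Y)\approx\tilde G(Y)$ with $\tilde G$ tame. Now $F(X)\approx cH(X-Y)-\mu\tilde G(Y)$, and we apply Lemma~\ref{freeze} in the coordinates $(X-Y,X)$.
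\end{proof}

\section{Proof of Theorem \ref{main}}

Start with $E=S(\bff,\eps)$, which is large by \eqref{contra}. By (R4) and Lemma~\ref{hyp}, we can shrink $E$ so that
\[
a_j,\qquad W_k\varphi_i\ \ (i\ne k),\qquad \Delta,\qquad \partial_x\partial_y\log|b/a|,\qquad \partial_x\beta
\]
are units, and in the curved case also $\Theta$ and $\partial_y\rho$. Then $a,b,\lambda,\kappa$ are units, and $\alpha,\beta$ and (in the curved case) $\rho$ are tame. This disposes of all degeneracies of the data.

By (R1) and (R2), we may regard $E$ as a subset of a square $I\times J$ in the $(x,y)$-plane, on which all these properties hold and any two of $x,y,z$ are coordinates. Write $(f,g,h)=(f_1,f_2,f_3)$. On $E$ the values $f(x),g(y),h(z)$ are bounded, and
\begin{equation}\label{eq}
h(z)=a\,f(x)+b\,g(y)+O(K^C\eps).
\end{equation}

\begin{proposition}\label{reg}
After shrinking $E$, the function $g(y)$ is nearly tame on $E$.
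\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}, given Proposition~\ref{reg}]
We shrink $E$ as needed. By \eqref{eq} and Lemma~\ref{freeze} in the coordinates $(x,z)$, the function $h(z)$ is nearly tame. By \eqref{eq}, so is $f(x)$. Lemma~\ref{freeze}, with $k=1$ and $H_1=1$, now gives tame functions $\tilde f_j$ of one variable with $f_j\circ\varphi_j\approx\tilde f_j\circ\varphi_j$ on $E$.

Return to the original coordinates on $B$. The function $L\tilde\bff$ is tame and negligible on $E$. By repeated use of Lemma~\ref{diff}, $\partial^\nu(L\tilde\bff)\approx0$ for all $|\nu|\le N$. Since $\Delta$ is a unit, Lemma~\ref{identity} gives $\tilde f_j\circ\varphi_j\approx0$ for each $j$. Hence $\bff\circ\Phi\approx0$ on $E$, which contradicts $|\bff\circ\Phi|\ge1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{reg} for a flat web]
Let $(x_*,y_*)$ be the centre of $I\times J$. Since $\Theta\equiv0$, we have $\lambda(x,y)=\lambda(x,y_*)\lambda(x_*,y)/\lambda(x_*,y_*)$. So the coordinates
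\[
X=\int_{x_*}^x\frac{d\xi}{\lambda(\xi,y_*)},\qquad Y=\int_{y_*}^y\frac{\lambda(x_*,\xi)}{\lambda(x_*,y_*)}\,d\xi
\]
satisfy $D(X-Y)=0$. In the coordinates $(X-Y,y)$, the field $D$ is the partial derivative in $y$. Since $Dz=0$, after localization $z$ is a function of $X-Y$.

By \eqref{eq}, $f(x)+(b/a)g(y)\approx a^{-1}h(z)$. Also $\partial_X\partial_Y\log|b/a|$ is a unit multiple of $\partial_x\partial_y\log|b/a|$, and so is a unit. Now apply Lemma~\ref{rect}(b).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{reg} for a curved web]
Put $\delta=\sqrt\eps$. We write $\Od$ for $\delta$ times a tame function. Such error terms are negligible and keep their form when differentiated.

\medskip\noindent\emph{Step 0: preparing $E$.}
For distinct $x_0,x_1\in I$ define
\[
\ell(y)=\log\frac{\lambda(x_1,y)}{\lambda(x_0,y)},\qquad m(y)=\log\frac{\kappa(x_1,y)}{\kappa(x_0,y)}.
\]
Then $\ell'=\int_{x_0}^{x_1}\Theta\,dx$ and $m'=\int_{x_0}^{x_1}\rho\Theta\,dx$. Hence
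\[
\frac{m'(y)}{\ell'(y)}=\frac{\int_0^1(\rho\Theta)(x_0+\theta(x_1-x_0),y)\,d\theta}{\int_0^1\Theta(x_0+\theta(x_1-x_0),y)\,d\theta}.
\]
The right side is a tame function of $(x_0,x_1,y)\in I\times I\times J$, and it equals $\rho(x_0,y)$ when $x_1=x_0$. Since $\partial_y\rho$ is a unit, there is $C_0$ such that $(m'/\ell')'$ is a unit on $J$ whenever $|x_1-x_0|\le K^{-C_0}$.

Localize $E$ to have diameter at most $K^{-C_0}$. Then delete the horizontal slices of length less than $|E|/(2|J|)$. The set $E$ is still large, and
\begin{equation}\label{rich}
\text{every nonempty slice }\{x:(x,y)\in E\}\text{ has length at least }K^{-C}.
\end{equation}
We keep $E$ fixed until the end of Step 4.

\medskip\noindent\emph{Step 1: eliminating $h$.}
For $P=(x,y)\in E$ and $0<t\le1$, let $P'$ be the point with the same value of $z$ and with ordinate $y+\delta t$. Work for a moment in the coordinates $(z,y)$, and cut $J$ into at most $K^C/\delta$ intervals of length at most $\delta$. Consider the triples $(z,y,y')$ with $(z,y),(z,y')\in E$ and with $y<y'$ in the same interval. By Cauchy--Schwarz, they form a set of measure at least $\delta K^{-C}$. Substituting $y'=y+\delta t$ and discarding small $t$, we see that
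\[
E_1=\{(x,y,t):\ P\in E,\ P'\in E,\ K^{-C}\le t\le1\}
\]
is large for a suitable $C$.

For tame $\psi$, Taylor's formula gives $(\psi(P')-\psi(P))/(\delta t)=D\psi(P)+\Od$ on $E_1$. In particular $P'=(x+\delta s,\,y+\delta t)$, where $s=t\lambda(x,y)+\Od$ is a unit. Introduce the difference quotients
\[
u(x,s)=\frac{f(x+\delta s)-f(x)}{\delta s},\qquad v(y,t)=\frac{g(y+\delta t)-g(y)}{\delta t}.
\]
Subtract \eqref{eq} at $P$ from \eqref{eq} at $P'$, and divide by $\delta t\,b(P')$. The terms with $h$ cancel. Since $\eps/\delta$ is negligible and $f(x),g(y)$ are bounded, we get
\begin{equation}\label{dq}
\kappa^*u(x,s)+v(y,t)+\alpha f(x)+\beta g(y)\approx0\quad\text{on }E_1,
\end{equation}
where
\[
\kappa^*=\frac{a(P')\,s}{b(P')\,t}=\kappa(x,y)+\Od .
\]
The coefficients of $u$ and $v$ in \eqref{dq} are exact, so no bound on $u$ or $v$ has been used.

\medskip\noindent\emph{Step 2: eliminating $v$.}
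By (R3), we can fix $x_0,x_1$ with $|x_1-x_0|\ge K^{-C}$ such that
\[
E_2=\{(y,t):\ (x_0,y,t)\in E_1,\ (x_1,y,t)\in E_1\}
\]
is large. Let the subscript $i\in\{0,1\}$ denote evaluation at $x=x_i$. By Step 0, $(m'/\ell')'$ is a unit on $J$. So are $\ell'=\int_{x_0}^{x_1}\Theta\,dx$ and $\beta_1-\beta_0=\int_{x_0}^{x_1}\partial_x\beta\,dx$, because the integrands are units of constant sign. Subtracting the two instances of \eqref{dq} gives
\[
\kappa_1^*\,u(x_1,s_1)-\kappa_0^*\,u(x_0,s_0)\approx\gamma(y)\quad\text{on }E_2,
\]
where
\begin{equation}\label{gamma}
\gamma(y)=(\beta_0(y)-\beta_1(y))\,g(y)+\alpha_0(y)f(x_0)-\alpha_1(y)f(x_1).
\end{equation}
Thus $\gamma$ is a unit times $g$, plus a tame function.

Set $X=\log|s_1|$, $Y=\log|s_0|$ and $\mu=-\kappa_0^*/\kappa_1^*$. These are tame functions of $(y,t)$, and
\begin{gather*}
X-Y=\ell(y)+\Od,\qquad Y=\log t+\log|\lambda_0(y)|+\Od,\\
\log|\mu|=-m(y)+\Od .
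\end{gather*}
The Jacobian of $(y,t)\mapsto(X,Y)$ is $\ell'/t+\Od$, a unit. So $(X,Y)$ are coordinates after we shrink $E_2$. Differentiating the first identity gives $\partial_Xy=1/\ell'+\Od$ and $\partial_Yy=-1/\ell'+\Od$. Hence
\[
\partial_X\partial_Y\log|\mu|=\frac1{\ell'}\Big(\frac{m'}{\ell'}\Big)'+\Od,
\]
which is a unit. Both $s_i$ have the fixed sign of $\lambda$, so we may write $u(x_1,s_1)=F(X)$ and $u(x_0,s_0)=G(Y)$. We have obtained
\begin{equation}\label{new}
F(X)+\mu\,G(Y)\approx\gamma(y)/\kappa_1^*\quad\text{on }E_2,
\end{equation}
with $\mu$ as in Lemma~\ref{rect}.

\medskip\noindent\emph{Step 3: $\gamma(y)$ is nearly a function of $X-Y$.}
The right side of \eqref{new} is moderate. By Lemma~\ref{rect}(a), after shrinking $E_2$, the function $u(x_0,s_0)$ is moderate. By \eqref{dq}, so is $v(y,t)$. Thus $g(y+\delta t)-g(y)=\delta t\,v(y,t)\approx0$, and \eqref{gamma} gives
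\begin{equation}\label{cont}
\gamma(y+\delta t)\approx\gamma(y)\quad\text{on }E_2.
\end{equation}

Since $\ell'$ is a unit and $X-Y=\ell(y)+\Od$, we can write
\[
\ell^{-1}(X-Y)=y+\delta\,w(y,t),
\]
with $w$ continuous and moderate on $E_2$. By (R3), the set of $(y,t,t')$ with $(y,t),(y,t')\in E_2$ is large. The substitution $t'=w(y,t)+r$ preserves measure and keeps $r$ moderate. So we can fix $r$ such that
\[
E_3=\{(y,t)\in E_2:\ (y,\,w(y,t)+r)\in E_2\}
\]
is large. Applying \eqref{cont} at the point $(y,w+r)$, we find that on $E_3$
\[
\gamma(y)\approx\gamma(y+\delta w+\delta r)=\gamma\big(\ell^{-1}(X-Y)+\delta r\big)=:H(X-Y).
\]

\medskip\noindent\emph{Step 4: conclusion.}
Lemma~\ref{rect}(b) now applies to \eqref{new} on $E_3$. After shrinking $E_3$, the functions $F(X)$ and $G(Y)$ are nearly tame on it. By \eqref{new} so is $\gamma(y)$, and by \eqref{gamma} so is $g(y)$.

Fix $t$ so that $Z=\{y:(y,t)\in E_3\}$ is large. Then $g$ is nearly tame on $Z$. Every $y\in Z$ is the ordinate of a point of $E$, so by \eqref{rich} the set $\{(x,y)\in E:y\in Z\}$ is large. This is the required subset of $E$.
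\end{proof}

\begin{thebibliography}{9}

\bibitem{CCW}
A.~Carbery, M.~Christ and J.~Wright, \emph{Multidimensional van der Corput and sublevel set estimates}, J. Amer. Math. Soc. \textbf{12} (1999), 981--1015.

\bibitem{C1}
M.~Christ, \emph{A three term sublevel set inequality}, arXiv:2204.04346 (2022).

\bibitem{C2}
M.~Christ, \emph{On trilinear oscillatory integral inequalities and related topics}, arXiv:2007.12753 (2020).

\bibitem{C3}
M.~Christ, \emph{On implicitly oscillatory quadrilinear integrals}, arXiv:2204.03780 (2022).

\bibitem{Co}
J.-F.~Colombeau, \emph{New Generalized Functions and Multiplication of Distributions}, North-Holland, Amsterdam, 1984.

\end{thebibliography}

\end{document}
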